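\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\aSn}{\tilde{\mathfrak{S}}_n}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Smooth Richardson varieties of type $\tilde A$]{Smooth Richardson varieties of affine type $\tilde A$ are iterated Grassmannian bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Richardson variety in a full or partial affine flag variety of type $\tilde A$ is smooth exactly when it is an iterated fibre bundle of Grassmannians. The case of Schubert varieties is a theorem of Richmond and Slofstra. We also extend their criterion, avoidance of $3412$ and $4231$, to a criterion for arbitrary Bruhat intervals, and we show that the smooth Richardson varieties are those defined by certain systems of direct sum conditions. The results include the Richardson varieties of finite type $A$.
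\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be the affine flag variety of $\SL_n(\C)$, where $n\ge2$. Its Weyl group is the group $\aSn$ of affine permutations. Each Bruhat interval $[x,w]$ determines a \emph{Richardson variety} $R(x,w)$, the intersection of the Schubert variety $X(w)$ with the opposite Schubert variety of $x$. Taking $x=e$ gives the Schubert varieties, and taking $w\in\Sn$ gives the Richardson varieties of the ordinary flag variety.

Smooth Schubert varieties have a rigid structure. For $w\in\Sn$, Lakshmibai and Sandhya \cite{LS90} showed that smoothness of $X(w)$ is equivalent to avoidance of the patterns $3412$ and $4231$. Ryan \cite{Ry87} and Wolper \cite{Wo89} showed that it is equivalent to $X(w)$ being an iterated fibre bundle of Grassmannians. Building on work of Billey and Crites \cite{BCr12}, Richmond and Slofstra \cite[Theorem 1.1]{RS18} proved both statements for all $w\in\aSn$. Their fibrations come from Billey--Postnikov decompositions. These also exist for rationally smooth elements of every finite type \cite{RS16}, though not of every affine type \cite{GG25}.

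For Richardson varieties of finite type, smoothness can be tested locally: it reduces to the smoothness of one Schubert variety at $x$ and of one opposite Schubert variety at $w$ \cite{BCo12,KWY13}. The global structure has been described in special cases. Smooth Richardson varieties of type $A$ on which the maximal torus has a dense orbit are Bott towers \cite{LMP21}, and smooth positroid varieties are products of Grassmannians \cite{BWe22}. We know of no general analogue of the Ryan--Wolper theorem in the literature, even for $\Sn$.

This paper extends the theorem of Richmond and Slofstra to all Richardson varieties. For $y\in\aSn$ and $x\le w$, put
\[
r_y(a,b)=\#\{i\le a: y(i)>b\},\qquad Z(x,w)=\{z\in\Z^2: r_x(z)=r_w(z)\}.
\]
The \emph{box} of a pair of positions $i<j$ of $y$ is the set of $(a,b)\in\Z^2$ such that $i\le a<j$ and $\min(y(i),y(j))\le b<\max(y(i),y(j))$. A \emph{pinch} of a set $Z\subseteq\Z^2$ is a pair of elements of $Z$ which differ in both coordinates, and which span a closed rectangle containing no third element of $Z$.

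\begin{thm}\label{T:main}
For $x\le w$ in $\aSn$, the following conditions are equivalent.
\begin{enumerate}[(a)]
\item $R(x,w)$ is smooth.
\item $Z(x,w)$ has no pinch, and it meets the box of every inversion of $x$ and the box of every non-inversion of $w$.
\item $R(x,w)$ is an iterated fibre bundle of Grassmannians of finite type $A$.
\end{enumerate}
\end{thm}

When $x=e$, condition (b) says exactly that $w$ avoids $3412$ and $4231$ (Proposition \ref{P:schubert}). So we obtain a new proof of \cite[Theorem 1.1]{RS18}, which does not use Billey--Postnikov decompositions. The equivalence of (a) and (c) holds in every partial affine flag variety as well (Corollary \ref{C:partial}). Finite sets with no pinch are familiar from another subject: they are the \emph{arborally satisfied} sets of the theory of binary search trees \cite{DHIKP09}.

The proof also gives a construction of all smooth Richardson varieties. A point of $X$ is a periodic chain of lattices $(L_a)_{a\in\Z}$ in a space $V$ with topological basis $(e_i)_{i\in\Z}$. Write $V=E_b\oplus F_b$, where $E_b$ is spanned by the $e_i$ with $i\le b$, and $F_b$ by the others. For $y\in\aSn$ and $Z\subseteq\Z^2$, let $Y(y,Z)$ be the set of $L\in X$ such that
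\begin{equation}\label{E:split}
L_a=(L_a\cap E_b)\oplus(L_a\cap F_b)\quad\text{and}\quad\dim (L_a\cap F_b)=r_y(a,b)
\end{equation}
for all $(a,b)\in Z$.

\begin{thm}\label{T:class}
Let $Z\subseteq\Z^2$ be invariant under translation by $(n,n)$, have no pinch, and contain all $(a,b)$ with $|a-b|$ sufficiently large. Then $Y(y,Z)$ is a smooth Richardson variety for every $y\in\aSn$. Conversely, every smooth Richardson variety has this form, namely $R(x,w)=Y(x,Z(x,w))$.
\end{thm}

For $y=e$, condition \eqref{E:split} is an inclusion between $L_a$ and $E_b$. Theorem \ref{T:class} therefore extends the description of smooth Schubert varieties by non-crossing inclusions, due to Gasharov and Reiner \cite{GR02}.

\begin{cor}
If $R(x,w)$ is smooth, then $\sum_{y\in[x,w]}q^{\ell(y)-\ell(x)}$ is a product of Gaussian binomial coefficients.
\end{cor}
\begin{proof}
The Bia{\l}ynicki-Birula cells of $R(x,w)$ are its intersections with the Schubert cells. The cell of $y$ is open in $R(x,y)$, so it has dimension $\ell(y)-\ell(x)$. The sum is thus the Poincar\'e polynomial of $R(x,w)$, and Theorem \ref{T:main}(c) applies.
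\end{proof}

For smooth Schubert varieties of type $A$, Gasharov \cite{Ga98} showed that this polynomial is even a product of $q$-integers $1+q+\dots+q^{m-1}$. That stronger statement fails for Richardson varieties. The following example is modelled on the hypercube intervals of \cite{ELPSW26}.

\begin{example}
Consider the complete flags in $\C^{16}$ such that $L_8$ meets each of the four consecutive coordinate $4$-spaces in a plane, while $L_4$ and $L_{12}$ meet each of the two consecutive coordinate $8$-spaces in dimensions $2$ and $6$ respectively. By Theorem \ref{T:class} they form a smooth Richardson variety. Here the elements of $Z$ in $[1,15]^2$ are $(8,4)$, $(8,8)$, $(8,12)$, $(4,8)$ and $(12,8)$, and $Z$ contains everything outside the translates of this square. Choosing first $L_8$, then $L_4$ and $L_{12}$, and then the rest of the flag, we find the Poincar\'e polynomial
\[
(1+q)^8(1+q^2)^{12}(1+q+q^2)^{12}.
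\]
This is not a product of $q$-integers, because a $q$-integer divisible by $1+q^2$ is divisible by $1+q$.
\end{example}

Our arguments depend on rank functions, and we make no claim about other Lie types. Section \ref{S:bundles} constructs the fibre bundle structure on $Y(y,Z)$. Section \ref{S:pinch} shows that a pinch forces a certain count to exceed $\ell(w)-\ell(x)$. Section \ref{S:thin} deals with boxes that overlap their own translates, which is what is needed to compare that count with a tangent space in the affine case. Section \ref{S:proofs} contains the proofs of the two theorems.

\section{Fibre bundles from splitting conditions}\label{S:bundles}

An affine permutation of period $n$ is a bijection $y:\Z\to\Z$ such that $y(i+n)=y(i)+n$ and $\sum_{i=1}^n(y(i)-i)=0$. Its length is its number of inversions up to translation by $n$, and $x\le w$ holds if and only if $r_x\le r_w$ \cite[Section 8.3]{BB05}. We have $r_y(a,b)=\max(0,a-b)$ when $|a-b|$ is large.

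We draw $y$ as the set of \emph{points} $(i,y(i))$, and we draw $(a,b)\in\Z^2$ as the \emph{cell} $[a,a+1]\times[b,b+1]$, in column $a$ and row $b$. Compass directions are strict and refer to the centres of cells. Thus $r_y(z)$ counts the points northwest of $z$. A \emph{translate} always means a translate by a multiple of $\nu=(n,n)$, and two points are \emph{congruent} if they are translates of each other. A pair of points or cells is \emph{ascending} if one is southwest of the other, and \emph{descending} if one is northwest of the other. We list the left member of a pair first.

The box of a pair of points $(p,q)$ is the set $[p,q]$ of cells in the rectangle with opposite corners $p$ and $q$. The pair is \emph{thin} if this rectangle has width or height less than $n$. In that case $p$ and $q$ are incongruent, and the translates of $[p,q]$ are disjoint.

To \emph{swap} two incongruent points of $y$, replace them by the other two corners of their rectangle, and do the same for all translates. The result is $y'=ys$ for a reflection $s$, and this identifies reflections with translation classes of incongruent pairs. We have
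\begin{equation}\label{E:swap}
r_{y'}=r_y\pm\sum_{k\in\Z}\mathbf 1_{[p,q]+k\nu},
\end{equation}
with the plus sign for an ascending pair and the minus sign for a descending pair.

Let $(z_1,z_2)$ be a descending pair of cells, and let $z_3,z_4$ be the other two corner cells of the rectangle they span. A point is \emph{between} $z_1$ and $z_2$ if it is southeast of $z_1$ and northwest of $z_2$. By inclusion-exclusion,
\begin{equation}\label{E:count}
r_y(z_1)+r_y(z_2)-r_y(z_3)-r_y(z_4)=\#\{\text{points of $y$ between $z_1$ and $z_2$}\}.
\end{equation}

We turn to the geometry. Let $V=\C((t))^n$, with topological basis $(e_i)_{i\in\Z}$ satisfying $te_i=e_{i-n}$. Let $B\subset\SL_n(\C((t)))$ be the stabilizer of all the lattices $E_b$, and let $B^-\subset\SL_n(\C[t^{-1}])$ be the stabilizer of all the $F_b$. Then $X=\SL_n(\C((t)))/B$, the coset $gB$ being the chain $L_a=gE_a$. We identify $y\in\aSn$ with the chain in which $L_a$ is the closed span of the $e_{y(i)}$ with $i\le a$. Set
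\[
\rho^-_L(a,b)=\dim(L_a\cap F_b),\qquad \rho^+_L(a,b)=\dim L_a/(L_a\cap E_b).
\]
Then $\rho_L^-\le\rho_L^+$, and \eqref{E:split} says that both numbers equal $r_y(a,b)$. On the $B$-orbit of $y$ we have $\rho^+_L=r_y$, and on its $B^-$-orbit we have $\rho^-_L=r_y$. Hence
\begin{equation}\label{E:rich}
X(w)=\{L:\rho^+_L\le r_w\},\qquad R(x,w)=\{L: r_x\le\rho^-_L\le\rho^+_L\le r_w\}.
\end{equation}
All these sets carry the reduced structure. For $x\le w$, the variety $R(x,w)$ is irreducible of dimension $\ell(w)-\ell(x)$ \cite[Sections 5 and 6]{Ku17}.

Let $T$ be the product of the diagonal torus with the group of loop rotations. If $s$ is a reflection and $y<ys$, then $y$ and $ys$ are joined by a smooth $T$-stable curve inside $R(y,ys)$. The tangent lines of the curves through a given fixed point have distinct real roots as weights (see \cite{Ku02}).

\begin{defn}
A variety $Y$ is an \emph{iterated fibre bundle of Grassmannians} if there are morphisms $Y=Y_m\to\dots\to Y_1\to Y_0=\mathrm{pt}$, each Zariski-locally trivial with fibre some $\Gr(k,\C^l)$.
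\end{defn}

Such a variety is smooth and irreducible.

We treat partial flags at the same time as full flags. Let $A\subseteq\Z$ be non-empty with $A+n=A$, and let $X_A$ be the partial affine flag variety of chains $(L_a)_{a\in A}$. Call $Z\subseteq A\times\Z$ \emph{admissible} if it is translation invariant, has no pinch, and contains all $(a,b)\in A\times \Z$ with $|a-b|$ large. Let $Y_A(y,Z)\subseteq X_A$ be defined by \eqref{E:split}.

\begin{lemma}\label{L:block}
Let $Z\subseteq A\times\Z$ be translation invariant and contain all $(a,b)\in A\times\Z$ with $|a-b|$ large. If $Z$ has no descending pinch, then $Z$ meets every $n\times n$ square of cells.
\end{lemma}
\begin{proof}
After moving the origin, suppose that no cell of $Z$ lies in the square $[0,n]^2$. Let $z_1$ be the rightmost of the lowest cells of $Z$ in $[-n,0]\times[0,\infty)$. Let $z_2$ be the leftmost of the highest cells of $Z$ in $[0,n]\times(-\infty,0]$. The rectangle they span contains no other cell of $Z$ in the northwest or southeast quadrant. A cell of $Z$ in this rectangle and in the northeast quadrant would lie above the square, and its translate by $-\nu$ would contradict the choice of $z_1$. The southwest quadrant is excluded in the same way. So $(z_1,z_2)$ is a descending pinch.
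\end{proof}

\begin{prop}\label{P:tower}
If $Z$ is admissible, then $Y_A(y,Z)$ is an iterated fibre bundle of Grassmannians.
\end{prop}
\begin{proof}
Write $Y=Y_A(y,Z)$. We use induction on the number of translation classes in $(A\times\Z)\setminus Z$. If there are none, then $Y$ is a point. Otherwise, call a maximal vertical run of cells of $(A\times\Z)\setminus Z$ a \emph{gap}, and choose a shortest gap
\[
G=\{(a,b): b_1<b<b_2\}.
\]
Let $a_1<a<a_2$ be the nearest columns on each side of $a$ which contain a cell of $Z$ in a row strictly between $b_1$ and $b_2$. Thus
\begin{equation}\label{E:interior}
(c,b)\notin Z\quad\text{whenever } a_1<c<a_2\text{ and }b_1<b<b_2.
\end{equation}

We claim that $(a_1,b)$ and $(a_2,b)$ belong to $Z$ for all $b_1\le b\le b_2$. Take $(a_1,b)\in Z$ with $b>b_1$ least, so that $b<b_2$. Take $(c,b_1)\in Z$ with $c\ge a_1$ least, so that $c\le a$. If $c>a_1$, these two cells form a pinch by \eqref{E:interior}. Hence $(a_1,b_1)\in Z$, and in the same way $(a_1,b_2)\in Z$. As $(a_1,b)\in Z$, any gap of column $a_1$ between rows $b_1$ and $b_2$ would be shorter than $G$. This proves the claim for $a_1$, and the proof for $a_2$ is the same.

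For a finite set $J\subset\Z$, let $V_J$ be the $\C$-span of the $e_j$ with $j\in J$. Put
\[
I_0=\{y(i):i\le a_1\}\cap(b_1,b_2],\qquad I=\{y(i):a_1<i\le a_2\}\cap(b_1,b_2].
\]
By the claim, every $L\in Y$ satisfies
\begin{equation}\label{E:sides}
V_{I_0}\subseteq L_{a_1}\subseteq E_{b_1}\oplus V_{I_0}\oplus F_{b_2},\qquad
V_{I_0\cup I}\subseteq L_{a_2}\subseteq E_{b_1}\oplus V_{I_0\cup I}\oplus F_{b_2}.
\end{equation}
By \eqref{E:interior} and Lemma \ref{L:block}, either $a_2-a_1\le n$ or $b_2-b_1\le n$. In both cases the elements of $I$ are distinct modulo $n$. So $H=\SL(V_I)$ embeds in $\SL_n(\C((t)))$: it acts simultaneously on all the spaces $V_{I+kn}=t^{-k}V_I$, and it fixes the other basis vectors.

We next show that $H$ preserves $Y$. Let $g\in H$, $L\in Y$ and $(c,b)\in Z$. Write $g=g_1g_2g_3$ as a product of commuting $\C$-linear maps, where $g_1$, $g_2$, $g_3$ act as $g$ on the spaces $V_{I+kn}$ with, respectively,
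\[
c\le a_1+kn,\qquad a_1+kn<c<a_2+kn,\qquad a_2+kn\le c,
\]
and fix the other basis vectors. For $k$ in the first range, \eqref{E:sides} shows that vectors of $L_c$ have no component in $V_{I+kn}$. So $g_1$ fixes $L_c$ pointwise. For $k$ in the third range, $V_{I+kn}\subseteq L_c$. So $g_3^{\pm1}-1$ maps $V$ into $L_c$, and $g_3L_c=L_c$. Therefore $gL_c=g_2L_c$. For $k$ in the second range, \eqref{E:interior} shows that the elements of $I+kn$ are all at most $b$ or all greater than $b$. Thus $g_2$ preserves $E_b$ and $F_b$, and $gL$ satisfies \eqref{E:split} at $(c,b)$.

The lattice $L_a$ splits at $b_1$ and at $b_2$. By \eqref{E:sides}, its middle summand is $V_{I_0}\oplus(L_a\cap V_I)$, and the dimension of this summand is the constant $r_y(a,b_1)-r_y(a,b_2)$. So for some $l$ we have an $H$-equivariant morphism
\[
\phi:Y\to\Gr(l,V_I),\qquad \phi(L)=L_a\cap V_I .
\]
Consequently $Y\cong H\times^PY'$, where $P$ is the stabilizer of $\phi(y)$ and $Y'$ is the fibre through $y$. This fibre is $Y_A(y,Z')$, where $Z'$ is the union of $Z$ with all translates of $G$. Each added cell has both of its vertical neighbours in $Z'$, so it cannot belong to a pinch. Hence $Z'$ is admissible.

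By induction there is a sequence of Grassmannian bundles $Y'=Y'_m\to\dots\to Y'_0=\mathrm{pt}$. Blanchard's lemma \cite[Proposition 4.2.1]{BSU13} states that an action of a connected algebraic group descends along any proper morphism $\pi$ with $\pi_*\mathcal O=\mathcal O$. So $P$ acts compatibly on all the $Y'_i$. Since $H\to H/P$ is Zariski-locally trivial, the sequence
\[
Y=H\times^PY'_m\to\dots\to H\times^PY'_0=\Gr(l,V_I)\to\mathrm{pt}
\]
has the required form.
\end{proof}

\begin{cor}\label{C:isrich}
If $A=\Z$ and $Z$ is admissible, then $Y(y,Z)$ is a smooth Richardson variety.
\end{cor}
\begin{proof}
Let $L\in Y(y,Z)$ lie in the $B^-$-orbit of $x$ and the $B$-orbit of $w$. Then $r_x=r_y=r_w$ on $Z$, so $L\in R(x,w)\subseteq Y(y,Z)$ by \eqref{E:rich}. The conditions far from the diagonal bound $|w(i)-i|$, so only finitely many pairs $x\le w$ occur. By Proposition \ref{P:tower}, $Y(y,Z)$ is smooth and irreducible. It therefore equals one of these $R(x,w)$.
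\end{proof}

\section{Pinches and free pairs}\label{S:pinch}

Fix $x\le w$. For $y\in[x,w]$ put $d_y=r_w-r_y$. When $y$ is understood, a \emph{zero} is a cell at which $d_y$ vanishes. If $(z_1,z_2)$ is a descending pair of zeros, with other corners $z_3$ and $z_4$, then \eqref{E:count} for $y$ and for $w$ gives
\begin{equation}\label{E:ineq}
\#\{\text{points of $y$ between $z_1$ and $z_2$}\}\ \ge\ d_y(z_3)+d_y(z_4).
\end{equation}

\begin{defn}
An ascending pair of points of $y$ is \emph{free} if its box contains no zero. A \emph{broken link} of $y$ is a triple of points $(p,q,v)$ such that $(p,q)$ and $(q,v)$ are free, while $[p,v]$ contains both a zero northwest of $q$ and a zero southeast of $q$.

Let $f(y,w)$ be the number of translation classes of free pairs of $y$. Dually, let $f^*(x,y)$ be the number of translation classes of descending pairs of $y$ whose box misses $Z(x,y)$.
\end{defn}

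The two points of a free pair may be congruent. The numbers $f$ and $f^*$ are finite, since all cells far from the diagonal lie in $Z(x,w)$. By \eqref{E:swap}, swapping a thin free pair of $y$ gives an element $y'$ with $y<y'\le w$.

These pictures are adapted from Billey and Warrington \cite{BW03}, and broken links correspond to their link incompatible reflections. For finite permutations, inequality \eqref{E:ineq} and the method of finding a free pair with a given corner both appear in \cite{BW03}. The comparison in Step 1 below appears in \cite{BW03} and \cite{Ga01}.

\begin{prop}\label{P:count}
We have $f(x,w)\ge\ell(w)-\ell(x)$, and the inequality is strict if $Z(x,w)$ has a descending pinch. Likewise $f^*(x,w)\ge\ell(w)-\ell(x)$, and the inequality is strict if $Z(x,w)$ has an ascending pinch.
\end{prop}
\begin{proof}
We begin with the first statement. Choose $C$ which bounds the sides of every rectangle of cells missing $Z(x,w)$, and also the sides of the rectangle spanned by the given pinch, if there is one. We may regard $x$ and $w$ as affine permutations of period $Nn$. This leaves $Z(x,w)$ and $C$ unchanged, and it multiplies $f(x,w)$, $\ell(x)$ and $\ell(w)$ by $N$. So we may assume that $n>4C$. All free pairs of all $y\in[x,w]$ then have sides at most $C$, and in particular they are thin.

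\emph{Step 1.} Let $y'$ be obtained from $y\in[x,w]$ by swapping a free pair $(p,q)$. We show that $f(y,w)\ge f(y',w)+1$, and that $f(y,w)\ge f(y',w)+2$ if $(p,q)$ extends to a broken link $(p,q,v)$.

Let $p'$ and $q'$ be the two new corners. Since $d_{y'}\le d_y$, a pair of unmoved points which is free for $y'$ is free for $y$. Since $n>4C$, the pairs of moved points contribute exactly one class to $f(y,w)$, that of $(p,q)$, and none to $f(y',w)$. It remains to fix an unmoved point $v$, and to compare the free pairs of $y'$ joining $v$ to $p'$ or $q'$ with the free pairs of $y$ joining $v$ to $p$ or $q$.
\begin{itemize}
\item Suppose $v$ is northeast of $q$. Each of $[p',v]$ and $[q',v]$ contains $[q,v]$, and these two boxes together with $[p,q]$ cover $[p,v]$. So if one of the two pairs is free for $y'$, then $(q,v)$ is free for $y$. If both are, then $(p,v)$ is also free for $y$.
\item Suppose $v$ is directly above or directly to the right of $[p,q]$. Exactly one of $p',q'$ forms an ascending pair with $v$. The box of this pair together with $[p,q]$ covers $[p,v]$. So if the pair is free for $y'$, then $(p,v)$ is free for $y$.
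\item The positions southwest of, below, and to the left of $[p,q]$ are obtained from these by a half-turn. In all other positions, $v$ forms no ascending pair with $p'$ or $q'$.
\end{itemize}
This gives the first inequality. If $(p,q,v)$ is a broken link, then $(q,v)$ is free for $y$, whereas both $[p',v]$ and $[q',v]$ contain zeros. This gives the second.

\emph{Step 2.} Suppose that $Z(x,w)$ has a descending pinch. We find $y\in[x,w]$ with a broken link $(p,q,v)$ such that no point of $y$ lies inside $[p,q]$.

Choose $y\in[x,w]$ maximal such that $Z(y,w)$ has a descending pinch $(z_1,z_2)$ within the rectangle of the given pinch. Let $Q$ be the rectangle of cells spanned by $z_1$ and $z_2$. By \eqref{E:ineq} there is a point $q$ of $y$ between $z_1$ and $z_2$. The cell immediately southwest of $q$ lies in $Q$, so it is not a zero.

Let $D$ be a maximal rectangle of cells which has northeast corner $q$ and contains no zero. There is a zero adjacent to the left side of $D$, and a zero adjacent to its bottom side. They form a descending pair, and the northeast corner cell of this pair lies in $D$. By \eqref{E:ineq} there is a point $p$ between them. Then $[p,q]\subseteq D$, so $(p,q)$ is free. Replacing $p$ by a point inside $[p,q]$ as often as necessary, we may assume that there is no such point.

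We claim that $p$ is to the left of $z_1$ and below $z_2$. The box $[p,q]$ misses the top row and the right column of $Q$, and its other translates miss $Q$ entirely. If $p$ is not to the left of $z_1$, then $[p,q]$ also misses the left column. After swapping $(p,q)$, the cell $z_1$ is then still the only zero in its row and column of $Q$. It forms a pinch with a nearest other zero in $Q$, contrary to the maximality of $y$. If $p$ is not below $z_2$, we argue in the same way with $z_2$. This proves the claim.

By a half-turn, there is also a free pair $(q,v)$ with $v$ to the right of $z_2$ and above $z_1$. The zeros $z_1$ and $z_2$ show that $(p,q,v)$ is a broken link.

\emph{Step 3.} Every covering relation in $[x,w]$ swaps a free pair, by \eqref{E:swap}. Applying Step 1 along a maximal chain gives $f(x,w)\ge\ell(w)-\ell(x)$. In the situation of Step 2, swapping $(p,q)$ increases the length by exactly one, because $[p,q]$ has sides at most $C$ and has no point inside. A maximal chain through this covering relation gives the strict inequality.

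For the second statement, use $r_y-r_x$ in place of $d_y$, and move down from $w$ rather than up from $x$. By \eqref{E:swap} and \eqref{E:count}, all three steps remain valid with the pictures reflected in a horizontal line. The direction of $\nu$ plays no role, since we used only that distinct translates are far apart.
\end{proof}

\section{Free pairs at a smooth point}\label{S:thin}

A thin free pair of $x$ gives a $T$-stable curve in $R(x,w)$, but other free pairs need not. In this section we show that there are no other free pairs when $X(w)$ is smooth at $x$. We use two sources of singularities. The first is a torus fixed locus of rank two, in the spirit of \cite{CK03}. The second is a tangent vector of imaginary weight, as in \cite{KuL09}.

\begin{lemma}\label{L:singular}
Let $y\le w$. Then $X(w)$ is singular at $y$ in each of the following cases.
\begin{enumerate}[(i)]
\item There is a broken link $(p,q,v)$ of pairwise incongruent points of $y$, with $(p,q)$ and $(q,v)$ thin.
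\item There are incongruent points $p,u$ of $y$ with the following property: every zero is either northwest of a translate of $p$ and of a translate of $u$, or southeast of a translate of $p$ and of a translate of $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $I$ be the set of heights of $p,q,v$, and embed $H=\SL(V_I)$ in the loop group as before. The stabilizer of $y$ in $H$ is the Borel subgroup $H\cap B$. So $Hy$ is the flag variety of $\SL_3$, and its Schubert cell indexed by $\sigma\in\mathfrak S_3$ lies in the $B$-orbit of $\sigma y$. For the two simple reflections $\sigma$ we have $\sigma y\le w$. For the three longer elements, $r_{\sigma y}-r_y$ is positive on all cells of $[p,v]$ northwest of $q$, or on all those southeast of $q$. So $\sigma y\not\le w$ for these. Hence $Hy\cap X(w)$ is a union of two curves through $y$.

Let $T'$ be the identity component of the centralizer of $H$ in $T$. The only affine roots in the rational span of the roots of $H$ are the roots of $H$. So the $T'$-fixed locus of $X$ coincides with $Hy$ near $y$, and $X(w)^{T'}$ is singular at $y$. Since the fixed locus of a torus in a smooth variety is smooth, $X(w)$ is singular at $y$.

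(ii) Choose translates of $p$ and $u$ whose heights $i$ and $j$ satisfy $i<j<i+n$. Define $\C((t))$-linear maps $\xi$ and $\eta$ by $\xi e_i=e_j$ and $\eta e_j=e_{i+n}$, each map killing the basis vectors in the other residue classes. For $\alpha,\beta\in\C$, let $M$ be either of
\[
M_1=(1+\alpha\xi)(1+\beta\eta),\qquad M_2=(1+\beta\eta)(1+\alpha\xi).
\]

We claim that $My\in X(w)$. Fix a cell $(a,b)$. Only the summand $V'=\C((t))e_i\oplus\C((t))e_j$ is affected by $M$. Put $E=E_b\cap V'$, and let $\Lambda$ be the intersection of $V'$ with the $a$th lattice of $y$. The maps $M^{\pm1}$ raise indices by at most $n$, so $tE\subseteq ME\subseteq t^{-1}E$. As $V'$ has rank two and $\det M=1$, it follows that $\dim ME/(ME\cap E)\le1$. Hence
\[
\rho^+_{My}(a,b)\le r_y(a,b)+1.
\]
If $(a,b)$ is a zero, the hypothesis says that $\Lambda\subseteq tE$ or $\Lambda\supseteq t^{-1}E$. Then $\Lambda$ and $M\Lambda$ are both contained in $E$, or both contain $E$ with the same codimension. So $\rho^+_{My}(a,b)=r_y(a,b)$ at every zero. Thus $\rho^+_{My}\le r_w$, which proves the claim.

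Modulo $(\alpha^2,\beta^2)$ we have $M_1=(1+\alpha\beta[\xi,\eta])M_2$. If $h$ is a local function on $X$ which vanishes on $X(w)$, then modulo this ideal
\[
0=h(M_1y)-h(M_2y)=\alpha\beta\,dh_y([\xi,\eta]).
\]
Therefore $[\xi,\eta]$ is tangent to $X(w)$ at $y$. This operator multiplies $e_j$ by $t^{-1}$ and $e_i$ by $-t^{-1}$, so it gives a non-zero tangent vector whose weight is an imaginary root. By Deodhar's inequality \cite{Dy93}, at least $\ell(w)$ reflections $s$ satisfy $ys\le w$. Their curves give tangent vectors with distinct real weights. Hence $\dim T_yX(w)>\ell(w)$.
\end{proof}

\begin{prop}\label{P:thin}
If $X(w)$ is smooth at $x$, then every free pair of $x$ is thin.
\end{prop}
\begin{proof}
If a free pair $(p,q)$ is not thin, then $(p,p+\nu)$ is free. Suppose this happens for $x$, and choose $y\in[x,w]$ maximal such that $(p,p+\nu)$ is free for some point $p$ of $y$. The smooth locus of $X(w)$ is open and $B$-stable, so it contains $y$. We obtain a contradiction by showing that Lemma \ref{L:singular} applies to $y$.

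Move the origin to $p$, and let $S=[0,n]^2$. No translate of $S$ contains a zero. By maximality:
\begin{itemize}
\item[$(*)$] the box of a thin free pair meets a translate of $S$, unless one of the two points is congruent to $p$.
\end{itemize}
The relations \eqref{E:swap} and \eqref{E:ineq}, and the hypotheses of Lemma \ref{L:singular}, are unchanged by a half-turn about $p$ and by reflection in the diagonal through $p$. We use these symmetries below.

\emph{Case 1: some point of $y$ lies inside $S$.} Let $q=(i,j)$ be any such point. Swapping $(p,q)$ creates the point $(i,0)$, and does not change $d_y$ on the square $[i,i+n]\times[0,n]$. By maximality this square contains a zero, which must lie outside $S$. Translating by $-\nu$ and using the symmetries, we find that
\begin{equation}\label{E:zeros}
\text{each of }\ [0,i]\times[-n,0],\quad [-n,0]\times[0,j],\quad [0,n]\times[j-n,0]\ \text{ contains a zero.}
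\end{equation}

Now let $q=(i,j)$ be the lowest point inside $S$, and let $j'$ be the height of the highest. Put
\[
K^+=[-n,0]\times[0,j],\qquad K^-=[0,n]\times[j'-n,0].
\]
Both regions contain zeros, by \eqref{E:zeros}. For any zeros $z_1\in K^+$ and $z_2\in K^-$, the other two corner cells lie in $S$ and $S-\nu$. By \eqref{E:ineq}, some point other than $p$ lies between $z_1$ and $z_2$. By the choice of $j$ and $j'$, this point is inside $K^+$ or inside $K^-$. So either every zero in $K^+$ is northwest of a point inside $K^+$, or every zero in $K^-$ is southeast of a point inside $K^-$. After a half-turn, we may assume the former.

Call a point inside $K^+$ \emph{extremal} if no point inside $K^+$ is southeast of it. The extremal points form an ascending chain, and every zero in $K^+$ is northwest of one of them. Two consecutive extremal points would therefore form a thin free pair with box in $K^+$, contrary to $(*)$. So there is exactly one extremal point $u$, and every zero in $K^+$ is northwest of $u$.

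The box $[p-\nu,u]$ lies in $(S-\nu)\cup K^+$, and the box $[u,q]$ lies in $K^+\cup S$. Hence $(p-\nu,u)$ and $(u,q)$ are free. Both are thin, and the three points are pairwise incongruent. The box $[p-\nu,q]$ contains a zero in $K^+$, which is northwest of $u$. It also contains a zero in $[0,i]\times[-n,0]$, which is southeast of $u$. So Lemma \ref{L:singular}(i) applies to $(p-\nu,u,q)$.

\emph{Case 2: no point of $y$ lies inside $S$.} Call a point or cell \emph{high} if it is northwest of a translate of $p$, and \emph{low} if it is southeast of one. Every zero is high or low, and so is every point not congruent to $p$. Call a high cell \emph{exposed} if it is northwest of no high point, and a low cell \emph{exposed} if it is southeast of no low point.

Suppose that there are exposed zeros of both kinds. Let $z_1$ be a lowest exposed high zero in $[-n,0]\times[0,\infty)$, and let $z_2$ be a highest exposed low zero in $[0,n]\times(-\infty,0]$. The only point between them is $p$. The northeast corner cell $z_3$ either lies in $S$, or is high and exposed. In the second case $z_3-\nu$ is lower than $z_1$ and lies in the same strip. So $z_3$ is not a zero, and similarly the southwest corner cell is not a zero. This contradicts \eqref{E:ineq}. After a half-turn, we may therefore assume that every high zero is northwest of a high point. In particular, high points exist.

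The high points with no high point to their southeast form a translation invariant ascending chain $(u_k)_{k\in\Z}$. Every high zero is northwest of some $u_k$, so the box $[u_k,u_{k+1}]$ contains no high zero. This box has both sides at most $n$. It contains no low cell either. Indeed, if a cell of the box were southeast of $m\nu$, then the high point $u_k$ would be lower than $m\nu$. It would then be to the left of $(m-1)\nu$, and the box would be wider than $n$. Thus every pair $(u_k,u_{k+1})$ is free.

If $[u_k,u_{k+1}]$ meets $S$, then $u_k$ is a high point lower than $\nu$, so it is to the left of $p$, while $u_{k+1}$ is to the right of $p$. This happens for at most one $k$. Hence at most one translation class of these boxes meets the translates of $S$. If the $u_k$ fell into two or more congruence classes, the pairs $(u_k,u_{k+1})$ would be thin and would form at least two classes, contrary to $(*)$. So the $u_k$ are the translates of a single point $u$.

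Every high zero is now northwest of a translate of $p$ and of a translate of $u$. Every low zero is southeast of a translate of $p$, and therefore also of a translate of $u$. So Lemma \ref{L:singular}(ii) applies.
\end{proof}

\section{Classification of smooth Richardson varieties}\label{S:proofs}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:class}]
Put $Z=Z(x,w)$ and $m=\ell(w)-\ell(x)$. By \eqref{E:rich} we have $R(x,w)\subseteq Y(x,Z)$. So if $Z$ has no pinch, Corollary \ref{C:isrich} gives
\begin{equation}\label{E:hull}
Y(x,Z)=R(x',w')\quad\text{with}\quad x'\le x\le w\le w',
\end{equation}
and the rank functions of these four elements agree on $Z$.

Assume (a). The intersection of $X(w)$ with the $B^-$-orbit of $x$ is an open neighbourhood of $x$ in $R(x,w)$. The product of this intersection with an affine space is an open neighbourhood of $x$ in $X(w)$; see \cite[Lemma A.4]{KL79} and \cite[Chapter 7]{Ku02}. Thus $X(w)$ is smooth at $x$. By Proposition \ref{P:thin} all free pairs of $x$ are thin, so their classes give distinct $T$-stable curves in $R(x,w)$ through $x$. Hence $f(x,w)\le m$. By Proposition \ref{P:count}, $Z$ has no descending pinch.

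Lemma \ref{L:block} now shows that every pair of points whose box misses $Z$ is thin. So the classes counted by $f^*(x,w)$ give distinct $T$-stable curves in $R(x,w)$ through $w$. Hence $f^*(x,w)\le m$, and $Z$ has no ascending pinch either.

We may therefore use \eqref{E:hull}. Since $Z\subseteq Z(x,w')$, Proposition \ref{P:count} gives
\[
\ell(w')-\ell(x)\le f(x,w')\le f(x,w)\le m .
\]
So $w'=w$. The same argument with $f^*$ gives $x'=x$. Thus $R(x,w)=Y(x,Z)$. If the box of a non-inversion of $w$ missed $Z$, then swapping that thin pair would give an element of $Y(x,Z)$ greater than $w$, which is impossible. The same reasoning applies to the inversions of $x$. This proves (b).

Assume (b), so that \eqref{E:hull} holds. If $w<w'$, choose $w''\le w'$ covering $w$. Then $r_{w''}=r_w$ on $Z$. By \eqref{E:swap}, $w''$ is obtained by swapping a non-inversion of $w$ whose box misses $Z$, contrary to (b). So $w'=w$, and similarly $x'=x$. Thus $R(x,w)=Y(x,Z)$, and (c) follows from Proposition \ref{P:tower}.

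It is clear that (c) implies (a). The first half of Theorem \ref{T:class} is Corollary \ref{C:isrich}, and the second half was shown in the proof that (a) implies (b).
\end{proof}

A Richardson variety in $X_A$ is a non-empty intersection of a Schubert variety with an opposite Schubert variety.

\begin{cor}\label{C:partial}
A Richardson variety in a partial flag variety of type $\tilde A$ is smooth if and only if it is an iterated fibre bundle of Grassmannians.
\end{cor}
\begin{proof}
Let $R\subseteq X_A$ be a smooth Richardson variety. Its preimage in $X$ is a smooth variety $R(x,w)$, where $x$ is increasing and $w$ is decreasing on $(a_1,a_2]$ for all consecutive elements $a_1<a_2$ of $A$. By Theorem \ref{T:class} this preimage is $Y(x,Z)$, where $Z=Z(x,w)$. Put $Z_A=Z\cap(A\times\Z)$.

Let $(a,b)\in Z$ with $a_1<a<a_2$. The increments of the function $i\mapsto d_x(i,b)$ are $\mathbf 1_{w(i)>b}-\mathbf 1_{x(i)>b}$. So this function is concave on $[a_1,a_2]$. It is non-negative and vanishes at $a$, so it vanishes on the whole interval. In particular, $(a_1,b)$ and $(a_2,b)$ lie in $Z_A$. It follows that a pinch of $Z_A$ would be a pinch of $Z$. Hence $Z_A$ is admissible.

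Moreover, $\mathbf 1_{x(i)>b}=\mathbf 1_{w(i)>b}$ is both non-decreasing and non-increasing on $(a_1,a_2]$. So $r_x(\cdot,b)$ has constant increments there, equal to $0$ or to $1$. The increments of $\rho^\pm_L(\cdot,b)$ always lie in $\{0,1\}$. Therefore \eqref{E:split} at $(a_1,b)$ and $(a_2,b)$ implies \eqref{E:split} at $(a,b)$. Thus $R=Y_A(x,Z_A)$, and Proposition \ref{P:tower} applies. The converse is clear.
\end{proof}

It remains to compare our criterion with pattern avoidance.

\begin{prop}\label{P:schubert}
For $x=e$, condition (b) of Theorem \ref{T:main} holds if and only if $w$ avoids $3412$ and $4231$.
\end{prop}
\begin{proof}
The number of points of $w$ southeast of the cell $(a,b)$ is $r_w(a,b)-(a-b)$, and $r_e(a,b)=\max(0,a-b)$. So a cell lies outside $Z=Z(e,w)$ exactly when $w$ has points both to its northwest and to its southeast. Consequently the box of an ascending pair of $w$ misses $Z$ exactly when the pair is the middle of a $4231$ pattern. We may thus assume that $w$ avoids $4231$, and we must show that $Z$ has a pinch exactly when $w$ contains $3412$.

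Suppose that $(a_1,b_1)$ and $(a_2,b_2)$ form a descending pinch. Comparing $d_e$ at each of these cells with $d_e$ at its two neighbours in the rectangle gives
\[
w^{-1}(b_1)\le a_1,\qquad w(a_1+1)>b_1,\qquad w(a_2)\le b_2,\qquad w^{-1}(b_2+1)>a_2 .
\]
These four points of $w$ form a $3412$ pattern. In the same way, an ascending pinch would give a $2143$ pattern in $e$, so there is none.

Conversely, let $p_1,p_2,p_3,p_4$ be the points of a $3412$ pattern, from left to right. The boxes $[p_1,p_2]$ and $[p_3,p_4]$ meet $Z$, while $[p_1,p_3]$ and $[p_2,p_4]$ do not. These four boxes cover the bounding rectangle of the pattern. Choose a cell of $Z$ in each of the first two boxes so that the rectangle they span is minimal. These cells form a pinch.
\end{proof}

\end{document}
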